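\documentclass{amsart}
\usepackage{amsmath,amssymb}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\jqt}{j^{\mathrm{qt}}}
\newcommand{\rqt}{r^{\mathrm{qt}}}
\newcommand{\Hm}{\mathcal{H}^{1/4}}
\newcommand{\eps}{\varepsilon}

\title[On the quantum modular invariant]{On the quantum modular invariant and the Cantor set conjecture of Demangos and Gendron}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
The quantum modular invariant $\jqt(\theta)$ is a multivalued analogue of the $j$-function on the real line, introduced by Casta\~no Bernard and Gendron in connection with Manin's real multiplication program. We prove that $\jqt(\theta)$ is a Cantor set for every real quadratic irrational $\theta$, which Demangos and Gendron conjectured for fundamental units, and that its Hausdorff measure in dimension $1/4$ is positive and finite. We then show that, contrary to the same conjecture, this set is not self-similar: no analytic diffeomorphism other than the identity maps a part of positive measure back into it. The underlying rigidity theorem implies that $\jqt(\theta)$ determines $\theta$ up to $\mathrm{GL}_2(\Z)$, and it leads to a characterization of quadratic irrationals by their invariants. We also confirm the experimentally observed minimum of $\jqt$ at the golden mean.
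\end{abstract}

\maketitle

\section{Introduction}

For a real number $\theta$ and $\eps>0$, consider the Dirichlet series
\begin{equation}\label{eq:zeta}
\zeta_{\theta,\eps}(k)=\sum_{\substack{q\geqslant1\\ \|q\theta\|<\eps}}\frac1{q^k},
\end{equation}
where $\|\cdot\|$ is the distance to the nearest integer. Casta\~no Bernard and Gendron \cite{cbg} treat these sums as Eisenstein series for the quantum torus $\R/(\Z+\Z\theta)$. Imitating the formula for the classical $j$-function, they set
\begin{equation}\label{eq:j}
j_\eps(\theta)=\frac{1728}{1-J_\eps(\theta)},\qquad
J_\eps(\theta)=\frac{49}{40}\,\frac{\zeta_{\theta,\eps}(6)^2}{\zeta_{\theta,\eps}(4)^3}.
\end{equation}
The \emph{quantum modular invariant} $\jqt(\theta)\subset\R\cup\{\infty\}$ is the set of limit points of $j_\eps(\theta)$ as $\eps\to0$. It is shown in \cite{cbg} that $\jqt(\theta)$ depends only on the $\mathrm{GL}_2(\Z)$-orbit of $\theta$, and that $\jqt(\theta)=\{\infty\}$ for rational $\theta$. The motivation comes from Manin's proposal \cite{manin} that quantum tori should do for real quadratic fields what elliptic curves with complex multiplication do for imaginary ones.

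The experiments in \cite{cbg} suggested that $\jqt(\theta)$ is finite for quadratic $\theta$. This is true for the analogous invariant over function fields, where Demangos and Gendron \cite{dg} proved that the product of its values at a fundamental unit generates the Hilbert class field. Over $\R$, a calculation of Pink led them to a different conjecture, stated in the introduction of \cite{dg}: if $\theta$ is a fundamental unit, then $\jqt(\theta)$ is a Cantor set, this set is self-similar, and a weighted product of its elements generates the Hilbert class field of $\Q(\theta)$. The closest earlier result is due to Gendron, Leichtnam and Lochak \cite{gll}. They showed that $\jqt(\theta)$ is a continuous image of a Cantor set, which left open whether it is finite. In this paper we settle the first two assertions of the conjecture, for all real quadratic irrationals. The first is true and the second is false.

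In Section \ref{sec:cf}, we rewrite \eqref{eq:zeta} using the continued fraction of $\theta$ and find that $J_\eps(\theta)$ is strictly monotone between consecutive best approximations. From this we deduce in Section \ref{sec:quad} that, for quadratic $\theta$, the set $\jqt(\theta)$ is a Cantor set of positive and finite $1/4$-dimensional Hausdorff measure (Theorem \ref{thm:cantor}). As an example, we determine its extreme values at the golden mean and confirm the minimum observed in \cite{cbg}.

The finer structure of these sets is studied by magnifying them at a typical point. Section \ref{sec:grids} collects the necessary facts about limits of lattices. In Section \ref{sec:rigid}, we prove a rigidity theorem: if a $C^3$ diffeomorphism carries a part of $\jqt(\theta)$ of positive measure into $\jqt(\theta^*)$, where $\theta$ and $\theta^*$ are quadratic, then $\theta$ and $\theta^*$ are equivalent and the map fixes almost every point of that part (Theorem \ref{thm:rigid} and Corollary \ref{cor:rigid}). This rules out self-similarity. It also shows that $\jqt$, like the classical $j$-function at imaginary quadratic points, separates ideal classes.

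In Section \ref{sec:recover}, we allow $\theta$ to be any real number. We show that $\jqt(\theta)$ is finite only for rational $\theta$, and that one can read off from $\jqt(\theta)$ whether $\theta$ is badly approximable and whether it is quadratic (Theorem \ref{thm:recover}). In the quadratic case, one can read off its orbit as well.

Throughout, two real numbers are \emph{equivalent} if they lie in the same $\mathrm{GL}_2(\Z)$-orbit. We write $|E|$ for Lebesgue outer measure and $\Hm$ for Hausdorff measure of dimension $1/4$, with $\R\cup\{\infty\}$ carrying the chordal metric. A Cantor set is a nonempty compact metric space which is totally disconnected and has no isolated points. For standard facts on continued fractions we refer to \cite{perron}.

\section{The approximants via continued fractions}\label{sec:cf}

It is convenient to replace $j_\eps(\theta)$ by
\[
r_\eps(\theta)=3\log\zeta_{\theta,\eps}(4)-2\log\zeta_{\theta,\eps}(6).
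\]
Then $j_\eps(\theta)=\Phi(r_\eps(\theta))$, where
\[
\Phi(r)=\frac{1728}{1-\frac{49}{40}e^{-r}}
\]
is an analytic diffeomorphism from $\R$ onto an open arc of $\R\cup\{\infty\}$.

Let $\theta=[a_0;a_1,a_2,\ldots]$ be irrational, with convergents $p_n/q_n$, and put $\eta_n=|q_n\theta-p_n|$. For $n\geqslant2$, we have $\eta_{n-1}<1/2$, and the numbers
\[
s_n=\frac{q_{n-1}}{q_n}=[0;a_n,\ldots,a_1],\qquad
t_n=\frac{\eta_n}{\eta_{n-1}}=[0;a_{n+1},a_{n+2},\ldots]
\]
lie in $(0,1)$. Each $(q,p)\in\Z^2$ is uniquely of the form $m(q_n,p_n)+l(q_{n-1},p_{n-1})$ with $m,l\in\Z$. Since the numbers $q_n\theta-p_n$ alternate in sign,
\begin{equation}\label{eq:basis}
q=q_n(m+ls_n),\qquad |q\theta-p|=\eta_{n-1}|mt_n-l|.
\end{equation}
We therefore define, for $0<s,t<1$, for $t<w\leqslant1$ and for $k\in\{4,6\}$,
\begin{equation}\label{eq:Z}
Z_k(s,t;w)=\sum_{m\geqslant1}\ \sum_{\substack{l\in\Z\\ |mt-l|<w}}\frac1{(m+ls)^k},
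\end{equation}
as well as $r(s,t;w)=3\log Z_4(s,t;w)-2\log Z_6(s,t;w)$. When $s$ and $t$ are fixed, we write $Z_k(w)$ and $r(w)$.

If $|mt-l|<1$, then $m=0$ forces $l=0$, while $m\geqslant1$ forces $l\geqslant0$. Hence \eqref{eq:basis} gives $\zeta_{\theta,\eps}(k)=q_n^{-k}Z_k(s_n,t_n;\eps/\eta_{n-1})$, and thus
\begin{equation}\label{eq:renorm}
r_\eps(\theta)=r(s_n,t_n;\eps/\eta_{n-1}),\qquad \eta_n<\eps\leqslant\eta_{n-1}.
\end{equation}
For each $m$, the sum \eqref{eq:Z} has at most two terms, each of size at most $m^{-k}$. The term $(m,l)=(1,0)$ is always present and equals $1$. It follows that
\begin{equation}\label{eq:bounds}
1\leqslant Z_6\leqslant Z_4\leqslant2\zeta(4)<3,\qquad \log Z_4\leqslant r\leqslant3\log3.
\end{equation}
In particular, $r_\eps(\theta)$ stays bounded as $\eps\to0$. Denoting its set of limit points by $\rqt(\theta)$, we have $\jqt(\theta)=\Phi(\rqt(\theta))$. As $\Phi$ is bi-Lipschitz on $[0,3\log3]$, it suffices to study $\rqt(\theta)$.

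Both $Z_4$ and $Z_6$ increase with $w$, and they enter $r$ with opposite signs. The next lemma shows that $Z_4$ always prevails.

\begin{lemma}\label{lem:mono}
Let $0<s,t<1$ and $t<w<w'\leqslant1$, and put $\Delta_k=Z_k(w')-Z_k(w)$. Then
\[
\tfrac19\Delta_4\leqslant r(w')-r(w)\leqslant3\Delta_4.
\]
\end{lemma}

\begin{proof}
We first claim that $Z_4<\frac43Z_6$ on $(t,1]$. In $\frac43Z_6-Z_4$, the pair $(m,l)=(1,0)$ contributes $\frac13$. The pair $(1,1)$, if present, contributes at least $\min_{u\geqslant0}(\frac43u^3-u^2)=-\frac1{12}$. The pairs with $m\geqslant2$ contribute at least $-2(\zeta(4)-1)>-\frac16$. The total is positive, as claimed.

For $0\leqslant u\leqslant1$, put $z_k=Z_k(w)+u\Delta_k$. The inequalities $1\leqslant z_4<3$ and $z_4<\frac43z_6$ hold for $u=0$ and $u=1$, and hence for all $u$. Moreover, $0\leqslant\Delta_6\leqslant\Delta_4$. In
\[
r(w')-r(w)=\int_0^1\left(\frac{3\Delta_4}{z_4}-\frac{2\Delta_6}{z_6}\right)\mathrm{d}u,
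\]
the integrand is therefore at most $3\Delta_4$ and at least $(3-\frac83)\Delta_4/z_4\geqslant\frac19\Delta_4$.
\end{proof}

If $t$ is irrational, then the numbers $|mt-l|$ with $m\geqslant1$ are distinct and dense in $(0,\infty)$. In that case $r(w)$ is strictly increasing and left continuous on $(t,1]$, and it jumps exactly at these numbers. We define
\[
K(s,t)=\overline{\{r(s,t;w):t<w\leqslant1\}}.
\]
Taking the closure adds only countably many points, namely $r(t+)$ and the right limits at the jumps. By \eqref{eq:renorm}, we also see that $J_\eps(\theta)$ is a strictly decreasing function of $\eps$ on each interval $(\eta_n,\eta_{n-1}]$.

\section{The quantum modular invariant at real quadratic irrationals}\label{sec:quad}

A lattice $L\subset\R^2$ is \emph{admissible}, with constant $c>0$, if $|xy|\geqslant c$ for all nonzero $(x,y)\in L$. We refer to $x$ as the abscissa and to $y$ as the ordinate of a point. Distinct points of an admissible lattice have distinct abscissae and distinct ordinates. We call a pair $(s,t)\in(0,1)^2$ admissible if the lattice
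\[
L(s,t)=\{(m+ls,\ mt-l):m,l\in\Z\}
\]
is admissible. This lattice has covolume $1+st<2$. For an admissible pair, $s$ and $t$ are irrational, and the symmetry $(x,y)\mapsto(-x,-y)$ turns \eqref{eq:Z} into
\begin{equation}\label{eq:Zlattice}
Z_k(w)=\sum_{\substack{(x,y)\in L(s,t)\\0<y<w}}x^{-k}.
\end{equation}

Let $\Omega(\theta)\subset[0,1]^2$ be the set of limit points of the sequence $(s_n,t_n)$. Recall that $\theta$ is badly approximable if $c_\theta=\inf_{q\geqslant1}q\|q\theta\|$ is positive or, equivalently, if $\theta$ is irrational with bounded partial quotients.

\begin{proposition}\label{prop:limit}
Let $\theta$ be badly approximable. Then every pair in $\Omega(\theta)$ is admissible with constant $c_\theta$, and
\[
\rqt(\theta)=\bigcup_{(s,t)\in\Omega(\theta)}K(s,t).
\]
\end{proposition}

\begin{proof}
Fix $(m,l)\neq(0,0)$. Since $q_n$ and $q_{n-1}$ are coprime, $mq_n+lq_{n-1}\neq0$ for large $n$. Using \eqref{eq:basis} and $q_n\eta_{n-1}<1$, we obtain $|m+ls_n|\,|mt_n-l|\geqslant c_\theta$. This inequality passes to every limit point $(s,t)$. It forces $s$ and $t$ to be irrational, so that $(s,t)\in(0,1)^2$, and the first claim follows.

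Let $(s_n,t_n)\to(s,t)$ along a subsequence, and let $w\in(t,1]$ be different from all $|mt-l|$ with $m\geqslant1$. By dominated convergence in \eqref{eq:Z}, we have $r(s_n,t_n;w)\to r(s,t;w)$. Hence $r(s,t;w)\in\rqt(\theta)$ by \eqref{eq:renorm}. These values are dense in $K(s,t)$ by left continuity, and $\rqt(\theta)$ is closed. Thus $K(s,t)\subset\rqt(\theta)$.

Conversely, each point of $\rqt(\theta)$ is a limit of values $r(s_n,t_n;w_n)$ with $t_n<w_n\leqslant1$, along a subsequence on which $(s_n,t_n)\to(s,t)\in\Omega(\theta)$ and $w_n\to w\in[t,1]$. There is at most one pair $(m,l)$ with $m\geqslant1$ and $|mt-l|=w$. After passing to a further subsequence, this pair occurs in all or in none of the sums $Z_k(s_n,t_n;w_n)$. If $w=t$, then the pair is $(1,0)$ and it always occurs. If $w=1$, then there is no such pair. By dominated convergence, the limit is therefore $r(s,t;w)$ with $t<w\leqslant1$, or $r(s,t;w+)$ with $t\leqslant w<1$. Both lie in $K(s,t)$.
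\end{proof}

To measure the sets $K(s,t)$, we use the following standard properties of admissible lattices.

\begin{lemma}\label{lem:lattice}
Let $L$ be admissible with constant $c$ and of covolume at most $V$. There is a constant $C=C(c,V)$ such that the following hold.
\begin{enumerate}
\item If the ordinates of two distinct points of $L$ differ by at most $h$, then their abscissae differ by at least $c/h$.
\item $L$ has a basis of vectors of length at most $C$.
\item Every open rectangle of area at least $C$, with sides parallel to the axes, contains a point of $L$.
\end{enumerate}
\end{lemma}

\begin{proof}
Part (1) is the definition, applied to the difference of the two points. Nonzero vectors of $L$ have length at least $\sqrt{2c}$, and the product of the lengths of the vectors in a reduced basis is at most $2V/\sqrt3$. This gives (2), and hence (3) for squares. The general case of (3) follows on applying a map $(x,y)\mapsto(hx,y/h)$, which preserves areas, the covolume and the constant $c$.
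\end{proof}

\begin{proposition}\label{prop:measure}
Let $(s,t)$ be admissible with constant $c$. There are $c_1,c_2>0$, depending only on $c$, such that, for every $E\subset(t,1]$,
\[
c_1|E|\leqslant\Hm(r(E))\leqslant c_2|E|.
\]
\end{proposition}

\begin{proof}
Put $L=L(s,t)$ and $C=C(c,2)$. Let $t<w<w'\leqslant1$ and $h=w'-w$. The rectangle $(0,C/h)\times(w,w')$ contains a point of $L$. By \eqref{eq:Zlattice} and Lemma \ref{lem:mono}, it follows that $r(w')-r(w)\geqslant\frac19(h/C)^4$. Hence the preimage under $r$ of a set of diameter $d$ has diameter at most $C(9d)^{1/4}$, which proves the lower bound.

For the upper bound, it suffices to consider an open interval $I\subset(t,1)$. Given $N>0$, remove from $I$ the ordinates of all points of $L$ with $|x|\leqslant N$. By Lemma \ref{lem:lattice}(1), what remains is a union of at most $2N|I|/c+2$ open intervals $I'$. The rectangle $(-N,N)\times I'$ contains no point of $L$, so that $|I'|<C/(2N)$. The abscissae of the points of $L$ with ordinate in $I'$ are thus at least $2cN/C$ apart, and they exceed $N$ in absolute value. The sum of $x^{-4}$ over these points is $O(N^{-4})$, and by Lemma \ref{lem:mono} so is the diameter of $r(I')$. Consequently,
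\[
\sum_{I'}(\operatorname{diam}r(I'))^{1/4}=O(|I|+N^{-1}).
\]
The sets $r(I')$ cover $r(I)$ up to finitely many points. Letting $N\to\infty$ completes the proof.
\end{proof}

We can now prove the Cantor set conjecture.

\begin{theorem}\label{thm:cantor}
Let $\theta$ be a real quadratic irrational. Then $\jqt(\theta)$ is a Cantor set with $\Hm(\jqt(\theta))<\infty$, and each of its nonempty relatively open subsets has positive $\Hm$-measure. In particular, its Hausdorff dimension is $1/4$.
\end{theorem}

\begin{proof}
By Lagrange's theorem, the partial quotients of $\theta$ are eventually periodic, say with period $\ell$. The sequence $(s_n,t_n)$ then converges along each residue class modulo $\ell$, so that $\Omega(\theta)$ is finite. By Propositions \ref{prop:limit} and \ref{prop:measure}, $\rqt(\theta)$ is a finite union of compact sets $K(s,t)$ and has finite $\Hm$-measure. In particular, it contains no interval and is totally disconnected.

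If an open set meets $K(s,t)$, then it contains some value $r(w)$. By left continuity, it contains $r((w-h,w])$ for some $h>0$. This set has positive measure by Proposition \ref{prop:measure}. It follows as well that $\rqt(\theta)$ has no isolated points.
\end{proof}

\begin{remark}\label{rk:pink}
By Galois's theorem on purely periodic continued fractions, the points of $\Omega(\theta)$ for quadratic $\theta$ are the pairs $(-\omega',1/\omega)$. Here $\omega$ runs through the purely periodic complete quotients of $\theta$, and the prime denotes the algebraic conjugate. The corresponding lattice is $\{(\alpha',\alpha/\omega):\alpha\in\Z+\Z\omega\}$. Thus Proposition \ref{prop:limit} expresses $\jqt(\theta)$ through sums over algebraic numbers with bounded conjugate. For fundamental units, a formula of this kind is due to Pink; see \cite[Th\'eor\`eme 7]{gll}.
\end{remark}

\begin{remark}
The values of $Z_4$ arise by opening gaps along an orbit of a rotation, as in Denjoy's construction. The dimension of Denjoy's minimal sets was studied by Kra and Schmeling \cite{ks}, and their Hausdorff measure by Pawelec and Urba\'nski \cite{pu}. Proposition \ref{prop:measure} is a local estimate of the same type, which Lemma \ref{lem:mono} transfers from $Z_4$ to $r$.
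\end{remark}

\begin{example}
Let $\varphi$ be the golden mean. Then $\Omega(\varphi)$ consists of the single pair with $s=t=1/\varphi$, and
\[
Z_k(w)=\sum_{\substack{\alpha\in\Z[\varphi],\ \alpha>0\\ |\alpha'|<\varphi w}}\alpha^{-k}.
\]
The smallest element of $\rqt(\varphi)$ is $r(t+)$, and the largest is $r(1)$. In $Z_k(t+)$, the terms of \eqref{eq:Z} with $m\leqslant2$ correspond to $\alpha=1,\varphi,\varphi^2$. Hence
\begin{align*}
Z_4(t+)&>1+\varphi^{-4}+\varphi^{-8}>1.167,\\
Z_6(t+)&\leqslant1+\varphi^{-6}+\varphi^{-12}+2\sum_{m\geqslant3}m^{-6}<1.063,
\end{align*}
so that $e^{-r(t+)}<0.72<40/49$. Thus $\Phi$ is finite and decreasing on $[r(t+),\infty)$, and
\[
\min\jqt(\varphi)=\Phi(r(1)),\qquad \max\jqt(\varphi)=\Phi(r(t+)).
\]
These values come from the conditions $|\alpha'|<\varphi$ and $|\alpha'|\leqslant1$, respectively. By \eqref{eq:renorm}, the minimum is the limit of $j_\eps(\varphi)$ along the best approximations $\eps=\eta_n$. This limit is the number $j^{\mathrm{qt}}_{\mathsf{best}}(\varphi)\approx9538.25$ of \cite{cbg}, \cite{cbg2}, whose minimality was observed experimentally in \cite{cbg}.
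\end{example}

\section{Limits of admissible grids}\label{sec:grids}

The gaps of $K(s,t)$ correspond to points of $L(s,t)$. Magnifying the set near $r(w)$ amounts to rescaling the lattice about the point $(0,w)$, which leads us to translates of lattices.

A \emph{grid} is a set $G=F(\Z^2)$, where $F$ is an invertible affine map of $\R^2$. We measure the distance between affine maps by their coefficients, and we write $G_i\to G$ if the maps can be chosen so that $F_i\to F$. Let $\mathcal G(c,V)$ be the family of translates of lattices which have covolume $V$ and are admissible with constant $c$. By Lemma \ref{lem:lattice}(2), the grids in $\mathcal G(c,V)$ can be defined by maps with uniformly bounded coefficients. Hence every sequence in $\mathcal G(c,V)$ has a subsequence which converges to a member of $\mathcal G(c,V)$. This is a case of Mahler's compactness theorem \cite{cassels}.

For such a grid and $k\in\{4,5,6\}$, we set
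\[
S_k(G;u,v)=\sum_{\substack{(x,y)\in G\\u<y<v}}x^{-k}.
\]
At most one point of $G$ has abscissa $0$. If it occurs in the sum, then we only consider $k=4$ and read $0^{-4}$ as $\infty$.

\begin{lemma}\label{lem:conv}
Let $G\in\mathcal G(c,V)$.
\begin{enumerate}
\item Suppose that $G_i\to G$ in $\mathcal G(c,V)$, and that $u_i\to u$ and $v_i\to v$, where $u<v$ are not ordinates of $G$. Then $S_k(G_i;u_i,v_i)\to S_k(G;u,v)$.
\item As $u\uparrow y_0$ and $v\downarrow y_0$, the sum $S_k(G;u,v)$ tends to $x_0^{-k}$ if $(x_0,y_0)\in G$, and to $0$ if $y_0$ is not an ordinate of $G$.
\end{enumerate}
\end{lemma}

\begin{proof}
By Lemma \ref{lem:lattice}(1), the abscissae of the points in a horizontal strip of bounded width are uniformly separated. In all the sums under consideration, the points with $|x|>M$ therefore contribute $O(M^{1-k})$, uniformly for $M\geqslant1$. Choose $M$ such that $\pm M$ are not abscissae of $G$. For the finitely many remaining points both assertions are immediate, and we let $M\to\infty$.
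\end{proof}

Let $\sigma$ denote the reflection $(x,y)\mapsto(-x,y)$.

\begin{lemma}\label{lem:unique}
Let $G$ and $G^*$ be translates of admissible lattices. Suppose that $S_4(G;u,v)=S_4(G^*;u,v)$ whenever $u<v$ are ordinates of neither grid. Then $G^*=G$ or $G^*=\sigma G$.
\end{lemma}

\begin{proof}
By Lemma \ref{lem:conv}(2), the two grids have the same set $Y$ of ordinates, and the abscissae $x,x^*$ belonging to the same ordinate satisfy $|x|=|x^*|$. The projections from $G$ and $G^*$ to $Y$ are affine bijections. After identifying $Y$ affinely with $\Z^2$, both $x$ and $x^*$ are thus polynomials of degree at most one. The product $(x-x^*)(x+x^*)$ vanishes on $\Z^2$, and so one of its factors vanishes identically.
\end{proof}

\begin{lemma}\label{lem:aut}
There is $\delta=\delta(c,V)>0$ with the following property. If $G\in\mathcal G(c,V)$, and $B$ is an affine map with $BG=G$ which is within distance $\delta$ of the identity or of $\sigma$, then $B$ is the identity.
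\end{lemma}

\begin{proof}
The grid contains three affinely independent points $P_0,P_1,P_2$ in a disc depending only on $c$ and $V$. Distinct points of $G$ are at least $\sqrt{2c}$ apart. If $B$ is close enough to the identity, then it fixes each $P_i$ and is the identity.

Suppose that $B$ is close to $\sigma$. Its linear part $B_0$ preserves the lattice underlying $G$. The vector $P_1-P_0=(x,y)$ is bounded, so that $|y|\geqslant c/|x|$ is bounded below. Then
\[
(x,y)+B_0(x,y)=(O(\delta),\,2y+O(\delta))
\]
is a nonzero lattice vector whose coordinates have product $O(\delta)$. For small $\delta$, this contradicts admissibility.
\end{proof}

\section{Rigidity of the limit sets}\label{sec:rigid}

Comparing Cantor sets through their magnifications is a familiar method in hyperbolic dynamics; see, for instance, Bedford and Fisher \cite{bf}. We use it twice. The gap lengths are, to leading order, proportional to $x^{-4}$, and this determines the lattice up to scalings and a shear. The next term, of order $x^{-5}$, detects the shear.

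\begin{theorem}\label{thm:rigid}
Let $(s,t)$ and $(s^*,t^*)$ be admissible. Let $g$ be a real $C^3$ function with nonvanishing derivative on an open interval $U$, and put
\[
X=\{\rho\in K(s,t)\cap U:\ g(\rho)\in K(s^*,t^*)\}.
\]
If $\Hm(X)>0$, then $(s,t)=(s^*,t^*)$, and $g(\rho)=\rho$ for $\Hm$-almost all $\rho\in X$.
\end{theorem}

\begin{proof}
We write $L,Z_k,r$ and $L^*,Z_k^*,r^*$ for the objects attached to the two pairs. Since $U$ is a countable union of intervals on which $g$ is bi-Lipschitz, we may assume that $g$ is bi-Lipschitz on $U$.

Let $W$ be the set of $w\in(t,1)$ which are not ordinates of $L$, and define $W^*\subset(t^*,1)$ likewise. The sets $r(W)$ and $r^*(W^*)$ differ from $K(s,t)$ and $K(s^*,t^*)$ by countable sets. Hence
\[
E=\{w\in W:\ r(w)\in U,\ g(r(w))\in r^*(W^*)\}
\]
is a Borel set, and $X\setminus r(E)$ is countable. By Proposition \ref{prop:measure}, $|E|>0$. We define a strictly monotone map $\psi:E\to W^*$ by
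\begin{equation}\label{eq:psi}
r^*(\psi(w))=g(r(w)).
\end{equation}
Applying Proposition \ref{prop:measure} to both pairs, we see that a subset of $E$ is a null set whenever its image under $\psi$ is.

Extend $\psi$ to a monotone function on an interval. This function is differentiable almost everywhere, and the set where its derivative vanishes is mapped to a null set. Therefore almost every $w_0\in E$ is a density point of $E$ at which $\psi$ has a finite, nonzero derivative. We call such points \emph{good}.

For $w<w'$ in $E$, we use the notation
\[
\Delta_k=Z_k(w')-Z_k(w),\qquad \Delta_k^*=|Z_k^*(\psi(w'))-Z_k^*(\psi(w))|.
\]

\smallskip\noindent
\emph{Step 1: magnification at a good point.}
Fix a good point $w_0$. Put $w_0^*=\psi(w_0)$ and $b=\psi'(w_0)$, and choose a real number $a$ with
\begin{equation}\label{eq:a}
a^4Z_4^*(w_0^*)=\frac{Z_4(w_0)}{|g'(r(w_0))|}.
\end{equation}
Since $w_0$ is not an ordinate, the functions $Z_k$ are continuous at $w_0$, and $|x|\to\infty$ for points $(x,y)\in L$ with $y\to w_0$. As $w,w'\to w_0$, we thus have $\Delta_4\to0$ and $\Delta_6=o(\Delta_4)$, so that
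\[
r(w')-r(w)=\left(\frac3{Z_4(w_0)}+o(1)\right)\Delta_4.
\]
The same holds for $r^*$ at $w_0^*$. Combined with \eqref{eq:psi} and \eqref{eq:a}, this gives
\begin{equation}\label{eq:first}
a^4\Delta_4^*=(1+o(1))\Delta_4\qquad\text{as $w,w'\to w_0$ in $E$.}
\end{equation}

For $h>0$, define
\[
T_h(x,y)=\left(hx,\frac{y-w_0}h\right),\qquad
T_h^*(x,y)=\left(\frac{hx}a,\frac{y-w_0^*}{bh}\right).
\]
Each of the grids $G_h=T_hL$ and $G_h^*=T_h^*L^*$ stays in a fixed family $\mathcal G(c,V)$ as $h$ varies. Suppose that $G_h\to G$ and $G_h^*\to G^*$ along a sequence $h\to0$, and let $u<v$ be ordinates of neither limit. Because $w_0$ is a density point, there are $u_h\to u$ and $v_h\to v$ such that
\begin{equation}\label{eq:ww}
w=w_0+hu_h\in E,\qquad w'=w_0+hv_h\in E.
\end{equation}
By differentiability, $\psi(w)=w_0^*+bhu_h^*$ and $\psi(w')=w_0^*+bhv_h^*$, where $u_h^*\to u$ and $v_h^*\to v$. By \eqref{eq:Zlattice},
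\[
S_4(G_h;u_h,v_h)=h^{-4}\Delta_4,\qquad S_4(G_h^*;u_h^*,v_h^*)=h^{-4}a^4\Delta_4^*.
\]
It follows from \eqref{eq:first} and Lemma \ref{lem:conv} that $S_4(G;u,v)=S_4(G^*;u,v)$. By Lemma \ref{lem:unique}, $G^*=\tau G$ for some $\tau\in\{1,\sigma\}$.

\smallskip\noindent
\emph{Step 2: a single affine map.}
In the situation just considered, let $F_h\to F$ and $F_h^*\to F^*$ be affine maps defining the grids. Then $\tau F=F^*M$ for an affine automorphism $M$ of $\Z^2$. The maps $F_h^*MF_h^{-1}$ carry $G_h$ onto $G_h^*$ and converge to $\tau$. Every sequence $h\to0$ has a subsequence to which this applies. Hence we can choose, for all $h>0$, affine maps $B_h$ with $B_hG_h=G_h^*$ whose distance from $\{1,\sigma\}$ tends to $0$ as $h\to0$.

The affine map $A_h=(T_h^*)^{-1}B_hT_h$ carries $L$ onto $L^*$. For $h/2\leqslant h'\leqslant h$, both $T_hT_{h'}^{-1}$ and $T_h^*(T_{h'}^*)^{-1}$ equal $D=\operatorname{diag}(h/h',h'/h)$. Therefore
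\[
T_hA_{h'}^{-1}A_hT_h^{-1}=DB_{h'}^{-1}D^{-1}B_h.
\]
The left-hand side preserves $G_h$. The right-hand side approaches $\{1,\sigma\}$ as $h\to0$, because $D^{\pm1}$ are bounded and commute with $\sigma$. By Lemma \ref{lem:aut}, $A_{h'}=A_h$ for small $h$. Thus $A_h$ equals a fixed map $A$ for all small $h$.

Now $B_h=T_h^*AT_h^{-1}$ is continuous in $h$, and so it converges to $1$ or to $\sigma$. Replacing $a$ by $-a$ if necessary, we may assume that $B_h\to1$. Write $A(x,y)=(\alpha x+\beta y+\kappa,\ \gamma x+\mu y+\lambda)$. Then
\[
B_h(u,v)=\left(\frac{\alpha u+\beta h^2v+h(\beta w_0+\kappa)}a,\ \ \frac{\gamma u}{bh^2}+\frac{\mu v}b+\frac{\mu w_0+\lambda-w_0^*}{bh}\right).
\]
Letting $h\to0$, we find that $\alpha=a$, $\gamma=0$, $\mu=b$ and $w_0^*=bw_0+\lambda$. In other words,
\begin{equation}\label{eq:A}
A(x,y)=\bigl(a(x+e(y)),\ by+\lambda\bigr),
\end{equation}
where $e$ is a polynomial of degree at most one. In view of \eqref{eq:a}, the point $w_0$ belongs to the Borel set
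\[
E_A=\left\{w\in E:\ \psi(w)=bw+\lambda,\quad a^4Z_4^*(\psi(w))=\frac{Z_4(w)}{|g'(r(w))|}\right\}.
\]
There are only countably many affine bijections from $L$ to $L^*$. Hence almost all of $E$ is covered by those sets $E_A$, with $A$ of the form \eqref{eq:A}, which have positive measure. We fix one of them.

\smallskip\noindent
\emph{Step 3: the shear vanishes.}
Put
\[
Q(z_4,z_6)=\frac{\operatorname{sgn}(b)\,z_4}{|g'(3\log z_4-2\log z_6)|}.
\]
This function is $C^2$ near $(Z_4(w),Z_6(w))$ for each $w\in E$. Let $w<w'$ lie in $E_A$. The map $A$ sends the points of $L$ with ordinate between $w$ and $w'$ bijectively to the points of $L^*$ with ordinate between $\psi(w)$ and $\psi(w')$. By the definition of $E_A$,
\[
\sum_{\substack{(x,y)\in L\\w<y<w'}}(x+e(y))^{-4}=Q(Z_4(w'),Z_6(w'))-Q(Z_4(w),Z_6(w)).
\]
Let $P(w)$ be the value of $\partial Q/\partial z_4$ at $(Z_4(w),Z_6(w))$. Uniformly for $w,w'$ close to a given point of $E_A$, Taylor's formula yields
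\begin{equation}\label{eq:taylor}
\sum_{\substack{(x,y)\in L\\w<y<w'}}(x+e(y))^{-4}=P(w)\Delta_4+O(\Delta_6+\Delta_4^2).
\end{equation}
All but countably many $w\in E_A$ are limits of points $w'\in E_A$ with $w'>w$. As $w'\downarrow w$, the left-hand side of \eqref{eq:taylor} is $(1+o(1))\Delta_4$, and the error term is $o(\Delta_4)$. Hence $P(w)=1$ for these $w$, and we discard the remaining ones from $E_A$. Since $(x+e(y))^{-4}=x^{-4}-4e(y)x^{-5}+O(x^{-6})$ for large $|x|$, equation \eqref{eq:taylor} now becomes
\begin{equation}\label{eq:second}
\sum_{\substack{(x,y)\in L\\w<y<w'}}e(y)x^{-5}=O(\Delta_6+\Delta_4^2).
\end{equation}

Suppose that $e$ is not the zero polynomial. Choose a density point $w_0\in E_A$ of $E_A$ with $e(w_0)\neq0$. Define $G_h$ as in Step 1, and let $G_h\to G$ along a sequence $h\to0$. Take a point $(x_0,y_0)\in G$ with $x_0\neq0$. Let $u<y_0<v$ be numbers which are not ordinates of $G$, and which are so close to $y_0$ that no point of $G$ with ordinate in $[u,v]$ has abscissa $0$. Choose $w,w'$ as in \eqref{eq:ww}, with $E_A$ in place of $E$.

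By Lemma \ref{lem:conv}(1), we have $\Delta_4=O(h^4)$ and $\Delta_6=O(h^6)$. Moreover, the points in \eqref{eq:second} satisfy $e(y)=e(w_0)+O(h)$ and $\sum|x|^{-5}\leqslant(\Delta_4\Delta_6)^{1/2}=O(h^5)$. Dividing \eqref{eq:second} by $h^5$, we obtain
\[
e(w_0)S_5(G_h;u_h,v_h)=O(h).
\]
Thus $S_5(G;u,v)=0$. Letting $u,v\to y_0$, we conclude from Lemma \ref{lem:conv}(2) that $x_0^{-5}=0$, which is absurd. Hence $e=0$.

\smallskip\noindent
\emph{Step 4: the scalings are trivial.}
The point $A(0,0)=(0,\lambda)$ lies in the admissible lattice $L^*$, so that $\lambda=0$. Thus $A(x,y)=(ax,by)$. For $w\in E_A$, we have $t<w<1$ and $t^*<bw<1$. In particular, $b>0$.

Among the nonzero points of $L$ with $|y|<w$, the smallest value of $|x|$ is attained exactly at $\pm(1,t)$. The same is true of $\pm(1,t^*)$ among the nonzero points of $L^*$ with $|y|<bw$. Hence $(a,bt)=\pm(1,t^*)$, which gives $a=1$ and $bt=t^*$. Next, all nonzero points of $L$ with $|y|<1$ satisfy $|x|\geqslant1$. Among the nonzero points with $|x|<1$, the smallest value of $|y|$ is therefore attained exactly at $\pm(s,-1)$, and similarly for $L^*$. Hence $(s,-b)=\pm(s^*,-1)$, which gives $b=1$ and $s=s^*$.

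We have shown that $(s,t)=(s^*,t^*)$ and that $\psi(w)=w$ for almost all $w\in E$. By \eqref{eq:psi} and Proposition \ref{prop:measure}, $g$ fixes $\Hm$-almost every point of $X$.
\end{proof}

\begin{corollary}\label{cor:rigid}
Let $\theta$ and $\theta^*$ be real quadratic irrationals, and let $g$ be a $C^3$ diffeomorphism between open arcs of $\R\cup\{\infty\}$. Suppose that $X=\jqt(\theta)\cap g^{-1}(\jqt(\theta^*))$ has positive $\Hm$-measure. Then $\theta$ and $\theta^*$ are equivalent, and $g$ fixes almost every point of $X$.
\end{corollary}

\begin{proof}
We apply Theorem \ref{thm:rigid} to $\Phi^{-1}\circ g\circ\Phi$, on each component of its domain, and to each of the finitely many pairs in $\Omega(\theta)\times\Omega(\theta^*)$. By Proposition \ref{prop:limit}, $g$ fixes almost every point of $X$, and $\Omega(\theta)$ and $\Omega(\theta^*)$ have a point $(s,t)$ in common. The number $1/t$ is a complete quotient of both $\theta$ and $\theta^*$, and so it is equivalent to both.
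\end{proof}

Taking $g$ to be the identity, we see that the invariants of inequivalent quadratic irrationals intersect in a null set. In particular, the ideal classes of a real quadratic field give rise to Cantor sets which are pairwise disjoint up to null sets. Taking $\theta^*=\theta$ instead, we obtain the following.

\begin{corollary}\label{cor:selfsim}
Let $\theta$ be a real quadratic irrational. If a real analytic diffeomorphism between open arcs maps a subset of $\jqt(\theta)$ of positive $\Hm$-measure into $\jqt(\theta)$, then it is the identity. In particular, no nontrivial similarity or M\"obius transformation maps a nonempty relatively open subset of $\jqt(\theta)$ into $\jqt(\theta)$.
\end{corollary}

\begin{proof}
By Corollary \ref{cor:rigid}, the map has uncountably many fixed points. Being analytic, it is the identity. Nonempty relatively open subsets have positive measure by Theorem \ref{thm:cantor}.
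\end{proof}

\begin{remark}
The conjecture in \cite{dg} speaks of self-similarity ``of order $D$'', where $D$ is the discriminant. We take self-similarity in its usual sense, which requires the set to contain smaller similar copies of itself. Corollary \ref{cor:selfsim} excludes even a single such copy, whatever the order.
\end{remark}

\section{Recovering a real number from its invariant}\label{sec:recover}

Theorem \ref{thm:rigid} applies to all admissible pairs. For a badly approximable number, the measure of the invariant therefore counts the points of $\Omega(\theta)$, up to a bounded factor. This gives a converse to Theorem \ref{thm:cantor}.

\begin{proposition}\label{prop:bad}
If $\theta$ is badly approximable but not quadratic, then $\Hm(\jqt(\theta))=\infty$.
\end{proposition}

\begin{proof}
Every $(s,t)\in\Omega(\theta)$ is admissible with constant $c_\theta$. The lattice point $(1+s,t-1)$ shows that $1-t\geqslant c_\theta/2$. By Proposition \ref{prop:measure}, the measures $\Hm(K(s,t))$ thus have a common positive lower bound. By Theorem \ref{thm:rigid}, the sets belonging to distinct pairs intersect in null sets. It remains to show that $\Omega(\theta)$ is infinite, for which we follow the classical argument of Morse and Hedlund \cite{mh}.

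Suppose that $\Omega(\theta)$ is finite. Choose $N$ such that the finitely many second coordinates $t$ of its points are distinguished by their first $N$ partial quotients. These $t$ are irrational, so every block $(a_{n+1},\ldots,a_{n+N+1})$ which occurs for infinitely many $n$ is the initial block of one of them. Its last entry is therefore determined by the other entries. Since the $a_n$ are bounded, all blocks with large $n$ occur infinitely often. Hence the partial quotients are eventually periodic, and $\theta$ is quadratic, contrary to our assumption.
\end{proof}

Unbounded partial quotients are detected by the special value $\Phi(0)=-7680$.

\begin{proposition}\label{prop:unbounded}
Let $\theta$ be irrational. If $\theta$ is badly approximable, then $-7680\notin\jqt(\theta)$. Otherwise, $\jqt(\theta)$ is an infinite set containing $-7680$.
\end{proposition}

\begin{proof}
For an admissible pair, \eqref{eq:bounds} gives $\min K(s,t)=r(t+)\geqslant\log Z_4(t+)>0$. The first claim thus follows from Proposition \ref{prop:limit}.

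If the partial quotients are unbounded, then $t_n\to0$ along a subsequence. Fix an integer $M\geqslant1$, and put $w_n=(M+\frac12)t_n$. In $Z_k(s_n,t_n;w_n)$, the terms with $l=0$ are those with $m\leqslant M$. All other terms satisfy $m>(1-w_n)/t_n$, and their sum tends to $0$. By \eqref{eq:renorm}, $\rqt(\theta)$ contains
\[
\rho_M=3\log\sum_{m=1}^Mm^{-4}-2\log\sum_{m=1}^Mm^{-6}.
\]
We have $\rho_1=0$, and passing to the limit in Lemma \ref{lem:mono} shows that $\rho_{M+1}-\rho_M\geqslant\frac19(M+1)^{-4}$. The numbers $\rho_M$ are therefore distinct.
\end{proof}

\begin{theorem}\label{thm:recover}
Let $\theta$ be a real number.
\begin{enumerate}
\item $\theta$ is rational if and only if $\jqt(\theta)$ is finite.
\item $\theta$ is badly approximable if and only if $\jqt(\theta)$ is infinite and does not contain $-7680$.
\item $\theta$ is a quadratic irrational if and only if $0<\Hm(\jqt(\theta))<\infty$ and $\jqt(\theta)$ does not contain $-7680$.
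\item If $\theta$ is a quadratic irrational and $\theta^*$ is any real number, then $\jqt(\theta^*)=\jqt(\theta)$ if and only if $\theta^*$ is equivalent to $\theta$.
\end{enumerate}
\end{theorem}

\begin{proof}
For rational $\theta$, we have $\jqt(\theta)=\{\infty\}$ by \cite[Proposition 1]{cbg}. Parts (1), (2) and (3) then follow from Theorem \ref{thm:cantor} and Propositions \ref{prop:bad} and \ref{prop:unbounded}. In (4), equivalent numbers have the same invariant by \cite[Theorem 1]{cbg}. Conversely, if the invariants agree, then $\theta^*$ is quadratic by (3), and it is equivalent to $\theta$ by Corollary \ref{cor:rigid}.
\end{proof}

\section{Conclusion}

At every real quadratic irrational, the quantum modular invariant is a Cantor set of dimension $1/4$. This set has no analytic self-similarities, and any part of it of positive measure identifies the orbit of $\theta$ among quadratic irrationals. The invariant thus shares with the classical $j$-function the property of separating ideal classes.

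Two related questions are not decided by our results. The first is the remaining assertion of the conjecture in \cite{dg}, that a weighted product of the elements of $\jqt(\theta)$ generates the Hilbert class field. Its meaning depends on a choice of weights, which the conjecture does not specify, and we make no claim about it. The second is the conjecture in \cite{gll} that the modular invariant of quasicrystalline ideal classes is injective. Lemma \ref{lem:mono} and Theorem \ref{thm:rigid} show that each set $K(s,t)$ is parametrized injectively, and that distinct sets overlap in measure zero. It would be interesting to know whether, for quadratic irrationals, they are actually disjoint.

\end{document}
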